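\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{reduction}{Reduction rule}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\id}{\textsc{Identification}}
\newcommand{\Hid}[1]{\textsc{#1-Identification}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\XP}{\textsf{XP}}
\newcommand{\FPT}{\textsf{FPT}}
\newcommand{\Wone}{\textsf{W[1]}}

\title{Identification to Subclasses of Chordal Graphs: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Identifying two vertices of a graph merges them into one vertex that inherits
the neighbors of both. Golovach, Morelle and Paulusma classified, up to two open
cases, the parameterized complexity of reaching each of ten classes of chordal
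graphs by identifications. We give a short proof of their whole classification.
Its most involved part is an $n^{O(\ell^2)}$-time algorithm for identification
to a given forest with $\ell$ leaves. We replace it by a single dynamic program
that runs in $n^{O(\ell)}$ time, which is optimal under the Exponential Time
Hypothesis up to the constant in the exponent.
\end{abstract}

\section{Introduction}

To \emph{identify} two vertices of a graph, adjacent or not, is to merge them
and discard any resulting loop or parallel edges. We write $G\succeq H$ if some
sequence of identifications turns $G$ into a copy of $H$. For a graph class
$\Hcal$, the problem \Hid{$\Hcal$} asks whether at most $k$ identifications
suffice to turn a given $n$-vertex graph $G$ into a member of $\Hcal$. Its
natural parameters are $k$ and $p=n-k$. In the problem \id, the target $H$ is
part of the input, and one asks whether $G\succeq H$.

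These problems can be phrased in terms of maps. A \emph{compaction} from $G$ to
$H$ is a map $f\colon V(G)\to V(H)$ such that
\begin{itemize}
\item[(i)] adjacent vertices have equal or adjacent images; and
\item[(ii)] every vertex of $H$ is the image of a vertex, and every edge of $H$
is the image of an edge.
\end{itemize}
Such a map exists exactly when $G\succeq H$. The sets $f^{-1}(x)$ are its
\emph{bags}.

Vikas~\cite{Vikas} solved the case where $H$ is a path. The largest $p$ with
$G\succeq K_p$ is Gupta's \emph{pseudoachromatic number}~\cite{Gupta}, for which
Chen et al.~\cite{CKMXZ} gave a kernel with $O(p^2)$ vertices. Golovach, Morelle
and Paulusma~\cite{GMP} studied ten classes of chordal graphs systematically.
Their main result is the classification shown in Tables~\ref{t1} and~\ref{t2},
and we know of no other proof of it. Much of their effort goes into disconnected
inputs, whose components may overlap in the target. This suggests a question:

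\smallskip\noindent
\emph{How little do we need to know about these overlaps to obtain the
classification?}

\medskip\noindent
\textbf{Our Results.}
We prove every entry of both tables, without using any result of~\cite{GMP} as
a black box. All running times and kernel sizes in the tables are those
of~\cite{GMP}, except that for a given forest with $\ell$ leaves we improve
$n^{O(\ell^2)}$ to $n^{O(\ell)}$ (Theorem~\ref{th:forest}). As in~\cite{GMP},
the kernel lower bounds assume $\textsf{co-NP}\not\subseteq\textsf{NP/poly}$.

\begin{table}[t]
\centering\small
\begin{tabular}{|c|c|c|c|}
\hline
$\Hcal$ & classical & parameter $k$ & parameter $p=n-k$\\ \hline
paths, linear forests & $O(nm)$ & \textsf{P} & \textsf{P}\\ \hline
stars, trees, forests & \NP-complete & $O(k^3)$ kernel & \XP, \Wone-hard\\ \hline
complete, cluster & \NP-complete & $k^{O(k)}n^{O(1)}$, no poly-kernel
  & $O(p^4)$ kernel\\ \hline
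split & \NP-complete & $k^{O(k)}n^{O(1)}$, no poly-kernel & $p^2$ kernel\\ \hline
interval, chordal & \NP-complete & \XP, no poly-kernel & $p^2$ kernel\\ \hline
\end{tabular}
\caption{The complexity of \Hid{$\Hcal$}. Kernel sizes count vertices.}\label{t1}

\medskip
\begin{tabular}{|c|c|}
\hline
$H$ & parameter $\ell$\\ \hline
path & $O(nm)$\\ \hline
linear forest, star, tree, forest & $n^{O(\ell)}$, \Wone-hard\\ \hline
complete, cluster & $O(\ell^6)$ kernel\\ \hline
split, interval, chordal & \NP-complete for $\ell=2$\\ \hline
\end{tabular}
\caption{The complexity of \id{} when $H$ has $\ell$ simplicial vertices.}
\label{t2}
\end{table}

\medskip\noindent
\textbf{Methods.}
The savings come from three changes.

First, the forest algorithm of~\cite{GMP} selects important components at the
vertices of degree other than two, glues them at guessed connectors, and calls
separate algorithms for trees and for linear forests. We only record three
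numbers for each maximal unbranched path of the target: how far it is covered
from one end, how far from the other, and the total length of the pieces
strictly inside it. The inner pieces can slide, so their positions are
irrelevant.

Second, we solve the problem for complete graphs by a symmetry argument. This
replaces an auxiliary constrained problem and its kernelization.

Third, we use the standard fact that deleting a vertex lowers the
pseudoachromatic number by at most one. This replaces the exchange arguments
by which~\cite{GMP} passes from complete graphs to cluster, split and chordal
graphs.

Many ingredients are borrowed. From~\cite{GMP} we take the reductions in
Theorems~\ref{th:star}, \ref{th:bin}, \ref{th:chordalhard} and~\ref{th:para},
the two rules in Theorem~\ref{th:kernel}, the matching and marking arguments
for the parameter $p$, and the plan of reducing cluster and split graphs to
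complete graphs. For these, we at most shorten the verification. Our dynamic
program extends the bin-packing recurrence used there for linear forests.
Guessing a preimage of each leaf appears in~\cite{GMP} and earlier
in~\cite{GPS}. Lemma~\ref{lem:tree} is the classical extension argument for
spaces whose balls have the Helly property~\cite{AP,Quilliot}.

\medskip\noindent
\textbf{Paper Organization.}
Section~\ref{s:pre} collects basic facts and settles paths and linear forests.
Sections~\ref{s:acyclic}, \ref{s:clique} and~\ref{s:chordal} treat the
remaining classes, each starting with lower bounds. Section~\ref{s:future}
lists open questions.

\section{Preliminaries}\label{s:pre}

Graphs are finite and simple, and the input graph $G$ has $n$ vertices and $m$
edges. A vertex is \emph{simplicial} if its neighbors form a clique. In a forest
these are the \emph{leaves}, the vertices of degree at most one. \emph{Linear
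forests} and \emph{cluster graphs} are disjoint unions of paths and of complete
graphs, respectively. All vertices of a cluster graph are simplicial. The vertex
set of a \emph{split graph} is the union of a clique and an independent set.

A sequence of identifications amounts to a partition of $V(G)$ into bags. Its
\emph{cost}, the number of identifications, is $n$ minus the number of bags.
Two disjoint vertex sets are \emph{adjacent} if some edge joins them. A vertex
is \emph{touched} if it is not alone in its bag. The following facts are
immediate from the definitions.

\begin{observation}\label{obs}
\begin{itemize}
\item[(a)] Compactions do not increase distances. In particular, they preserve
connectivity.
\item[(b)] If $G$ has components $G_1,\dots,G_s$, then $G\succeq H$ if and only
if $H$ is a union of possibly overlapping subgraphs $H_1,\dots,H_s$ with
$G_i\succeq H_i$ for all $i$.
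\item[(c)] A partition of cost at most $k$ touches at most $2k$ vertices.
\end{itemize}
\end{observation}

All ten classes are recognizable in polynomial time. Hence \Hid{$\Hcal$} is in
\NP, and trying all sequences of identifications solves it in $n^{O(k)}$ time.
We reject whenever $k<0$ and otherwise accept whenever $p\le1$, so we assume
$2\le p\le n$. For the acyclic classes and for complete and cluster graphs, we
may ask for a target with exactly $p$ vertices. Indeed, a larger target stays
in its class if we contract an edge or, when it has none, identify two vertices.

\begin{lemma}\label{lem:tree}
Let $G$ be connected and let $T$ be a tree with leaves $x_1,\dots,x_r$. Then
$G\succeq T$ if and only if $G$ has vertices $v_1,\dots,v_r$ with
$d_G(v_i,v_j)\ge d_T(x_i,x_j)$ for all $i,j$.
\end{lemma}

\begin{proof}
Given a compaction, take $v_i$ in the bag of $x_i$. Conversely, put
$f(v_i)=x_i$ and extend $f$ one vertex at a time without increasing any
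distance. For a new vertex $v$, we need $f(v)$ to lie in the ball of radius
$d_G(u,v)$ around $f(u)$ for every $u$ already mapped. Any two of these balls
meet, because
\[
d_T(f(u),f(w))\le d_G(u,w)\le d_G(u,v)+d_G(w,v).
\]
Balls are subtrees, and pairwise intersecting subtrees of a tree share a vertex
(root the tree and take the deepest of their top vertices). So $f(v)$ can be
chosen. The final map satisfies~(i). The image of $G$ is a connected subgraph
of $T$ containing all leaves, so it equals $T$.
\end{proof}

\begin{lemma}\label{lem:sum}
Let $G$ have components $G_1,\dots,G_s$, and let $t_i$ be the largest number of
edges of a tree to which $G_i$ can be identified. The largest tree and the
largest forest to which $G$ can be identified have $1+\sum t_i$ and
$s+\sum t_i$ vertices, respectively. The same holds for paths and linear
forests, with $t_i=\operatorname{diam}(G_i)$.
\end{lemma}

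\begin{proof}
In Observation~\ref{obs}(b), each $H_i$ is a tree (a path) with at most $t_i$
edges. Counting the edges of the union gives the first upper bound, and counting
its vertices gives the second. They are attained by gluing optimal trees (paths)
leaf to leaf in a chain, and by keeping them disjoint. For paths, the value of
$t_i$ comes from Lemma~\ref{lem:tree}.
\end{proof}

Computing diameters by breadth-first search gives the first row of both tables.

\begin{corollary}[\cite{GMP,Vikas}]
\Hid{$\Hcal$} for paths and for linear forests, and \id{} to a given path, can
be solved in $O(nm)$ time.
\end{corollary}

\begin{lemma}\label{lem:star}
If $G$ has $i$ isolated vertices and vertex cover number $\tau$, then the
minimum cost of identifying $G$ to a star is $\tau+i-1$.
\end{lemma}

\begin{proof}
Putting the isolated vertices and a minimum vertex cover into one bag yields a
star. Conversely, given a star with $r$ non-central bags, choose a non-isolated
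vertex in each of them. These vertices are independent, so $\tau\le n-i-r$, and
the cost is $n-r-1\ge\tau+i-1$.
\end{proof}

Let $\psi(G)$ be the largest number of disjoint, non-empty, pairwise adjacent
subsets of $V(G)$. Unused vertices can be added to any one of the subsets, so
$\psi(G)$ is the pseudoachromatic number. Thus $\kappa(G)=|V(G)|-\psi(G)$ is the
minimum cost of identifying $G$ to a complete graph. Both numbers are $0$ for
the graph with no vertices.

\begin{lemma}\label{lem:psi}
\begin{itemize}
\item[(a)] $\kappa(G-X)\le\kappa(G)$ for every $X\subseteq V(G)$.
\item[(b)] If $p\ge2$ and $G$ has a matching of size $\binom p2$, then
$G\succeq K_p$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), at most $|X|$ of the subsets meet $X$, so $\psi(G-X)\ge\psi(G)-|X|$.
For (b), build $p$ subsets by spending one edge of the matching on each pair.
\end{proof}

\section{Identification to Acyclic Graphs}\label{s:acyclic}

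\subsection{Algorithmic Lower Bounds}

\textsc{Independent Set} is \NP-complete and is \Wone-hard for the solution
size $t$. Under the Exponential Time Hypothesis (ETH), it has no
$g(t)n^{o(t)}$-time algorithm for any computable $g$; see~\cite{Book}.

\begin{theorem}\label{th:star}
For stars, trees and forests, \Hid{$\Hcal$} is \NP-complete and is \Wone-hard
for the parameter $p$. Deciding $G\succeq K_{1,\ell}$ is \Wone-hard for the
parameter $\ell$, and under ETH it has no $g(\ell)n^{o(\ell)}$-time algorithm.
\end{theorem}

\begin{proof}
Let $G$ have independence number $\alpha$, let $2\le t\le n$, and obtain $G'$ by
adding a universal vertex. Every forest to which $G'$ can be identified has
diameter at most two, so it is a star. By Lemma~\ref{lem:star}, the largest such
star has $\alpha+1$ vertices. Hence $\alpha\ge t$ if and only if $G'$ with
$p=t+1$ is a yes-instance, if and only if $G'\succeq K_{1,t}$.
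\end{proof}

\begin{theorem}\label{th:bin}
\id{} to a linear forest is \Wone-hard when parameterized by the number of its
components, or of its leaves.
\end{theorem}

\begin{proof}
Deciding whether items with positive integer sizes, given in unary, fit into $b$
bins of capacity $B$ is \Wone-hard for the parameter $b$~\cite{JKMS}. By adding
items of size one, we may assume that the total size is $bB$. Let $G$ be a
disjoint union of paths whose lengths are the item sizes, and let $H$ consist
of $b$ disjoint paths of length $B$. By Observation~\ref{obs} and
Lemma~\ref{lem:sum}, $G\succeq H$ if and only if the items can be divided into
$b$ groups, each of total size at least $B$, and hence exactly $B$.
\end{proof}

\subsection{Kernelization for Stars, Trees and Forests}

\begin{theorem}\label{th:kernel}
For stars, trees and forests, \Hid{$\Hcal$} has a kernel with $O(k^3)$ vertices.
Consequently, it can be solved in $k^{O(k)}n^{O(1)}$ time.
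\end{theorem}

\begin{proof}
We begin with forests and apply two rules exhaustively.

\begin{reduction}\label{r1}
Delete a bridge or an isolated vertex.
\end{reduction}

A solution restricts to any subgraph at no extra cost, so yes-instances are
preserved. Conversely, a restored isolated vertex gets its own bag. For a bridge
$e$, the proof of Lemma~\ref{lem:sum} gives an optimal solution for $G-e$ that
sends distinct components to distinct trees. Restoring $e$ joins two of these
trees and creates no cycle.

\begin{reduction}
If distinct vertices $u,v$ have at least $2k+2$ common neighbors, identify them
and lower $k$ by one.
\end{reduction}

In any solution, two of the common neighbors are untouched. So $u$ and $v$ share
a bag, since otherwise the target would contain a $4$-cycle.

Now take a reduced yes-instance, and let $X$ be the set of vertices touched by a
solution. Every edge $uv$ lies on a cycle. If $u,v\notin X$, the rest of that
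cycle would map to a $u$-$v$-walk avoiding the edge $uv$, which is impossible in
a forest. So $X$ is a vertex cover. By Rule~\ref{r1} all degrees are at least
two, so each vertex outside $X$ is a common neighbor of two vertices of $X$.
Hence $n\le 2k+(2k+1)\binom{2k}2$, and we reject larger instances.

For trees, let $G$ have $s$ components. By Lemma~\ref{lem:sum}, $(G,k)$ is
equivalent to the forest instance $(G,k-s+1)$. Kernelize the latter and make it
connected by adding bridges, which is safe by Rule~\ref{r1}. On connected graphs
the two problems coincide.

For stars, Lemma~\ref{lem:star} gives an equivalent \textsc{Vertex Cover}
instance with budget at most $k+1$. Buss's kernelization (see~\cite{Book})
solves it or returns an equivalent instance $(G',t)$ with $1\le t\le k+1$ and
$O(k^2)$ vertices, none of them isolated. Return $(G',t-1)$.
\end{proof}

\subsection{Identification to a Given Forest}

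Let $G$ have components $G_1,\dots,G_s$, and let $F$ be a forest with $\ell$
leaves. Call a sequence $T_1,\dots,T_i$ of subtrees of $F$ \emph{feasible} if
$G_j\succeq T_j$ for all $j\le i$. By Observation~\ref{obs}, $G\succeq F$ if and
only if $F$ is the union of a feasible sequence of length $s$.

A \emph{thread} of $F$ is a maximal path whose inner vertices have degree two in
$F$. In particular, an isolated vertex is a thread. The forest is the union of
its threads. There are at most $2\ell$ of them, since a tree has fewer vertices
of degree at least three than it has leaves.

Let $P$ be a thread with ends $x_P$ and $y_P$, which coincide if $P$ is a single
vertex. A subtree $T$ meets $P$ in a possibly empty subpath, say with $e$ edges.
Put
\[
a_P(T)=\begin{cases}e&\text{if }x_P\in T,\\-\infty&\text{otherwise,}\end{cases}
\quad
b_P(T)=\begin{cases}e&\text{if }x_P,y_P\notin T,\\0&\text{otherwise,}\end{cases}
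\quad
c_P(T)=\begin{cases}e&\text{if }y_P\in T,\\-\infty&\text{otherwise.}\end{cases}
\]
The \emph{profile} of $T_1,\dots,T_i$ lists, for every thread $P$, the numbers
\[
A_P=\max_j a_P(T_j),\qquad B_P=\sum_j b_P(T_j),\qquad C_P=\max_j c_P(T_j).
\]
It is \emph{good} if $A_P+B_P+C_P\ge|E(P)|$ for every thread $P$.

\begin{lemma}\label{lem:slide}
$G\succeq F$ if and only if some feasible sequence of length $s$ has a good
profile.
\end{lemma}

\begin{proof}
The numbers $A_P$ and $C_P$ are both finite exactly when both ends of $P$ are
covered. In that case, the subtrees containing an end of $P$ cover precisely the
first $A_P$ and the last $C_P$ edges of $P$. The other
$\max\{0,|E(P)|-A_P-C_P\}$ edges are consecutive, and we call them the
\emph{gap} of $P$.

If a sequence covers $F$, then the gap of $P$ is covered by subtrees that avoid
both ends of $P$. So it has at most $B_P$ edges, and the profile is good.

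Conversely, if the profile is good, then both ends of each thread $P$ are
covered and its gap has at most $B_P$ edges. A subtree $T_j$ with $b_P(T_j)>0$
meets $P$ and avoids its ends. It is therefore a path of length $b_P(T_j)$
inside $P$, and it meets no other thread. Slide these paths along $P$ so that
they lie end to end from the start of the gap, stopping at $y_P$ any path that
would overshoot it. Their total length is $B_P$, so they now cover the gap.
Doing this for every non-empty gap moves no subtree that contains an end of a
thread, and so it yields a cover of $F$. The new sequence is feasible, as each
subtree was replaced by an isomorphic one.
\end{proof}

\begin{theorem}\label{th:forest}
\id{} to a forest $F$ with $\ell$ leaves can be solved in $n^{O(\ell)}$ time.
\end{theorem}

\begin{proof}
Reject if $|V(F)|>n$. A subtree of $F$ has at most $\ell$ leaves, since adding a
pendant edge to a tree never lowers the number of leaves. It is also determined
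by its leaves. So there are at most $n^\ell$ subtrees $T$, and
Lemma~\ref{lem:tree} decides each relation $G_i\succeq T$ by trying at most
$n^\ell$ tuples of vertices.

Let $\Pi_i$ be the set of profiles of feasible sequences of length $i$. The only
member of $\Pi_0$ assigns $(-\infty,0,-\infty)$ to every thread. We obtain
$\Pi_i$ by taking each profile in $\Pi_{i-1}$ and each subtree $T$ with
$G_i\succeq T$, and applying to every thread the update
\[
(A_P,B_P,C_P)\mapsto
\bigl(\max\{A_P,a_P(T)\},\ B_P+b_P(T),\ \max\{C_P,c_P(T)\}\bigr).
\]
A feasible sequence satisfies $\sum_j|V(T_j)|\le n$, so all entries lie in
$\{-\infty,0,\dots,n\}$ and $|\Pi_i|\le(n+2)^{6\ell}$. Thus $\Pi_s$ is computed
in $n^{O(\ell)}$ time. By Lemma~\ref{lem:slide}, we accept if and only if it
contains a good profile.
\end{proof}

Trying every target on $p$ vertices gives the last entry for acyclic graphs.

\begin{corollary}
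For stars, trees and forests, \Hid{$\Hcal$} is in \XP{} for the parameter $p$.
\end{corollary}

\section{Identification to Cliques and Cluster Graphs}\label{s:clique}

We write \Hid{Clique} and \Hid{Cluster} for the two problems of this section.

\subsection{Algorithmic Lower Bounds}

Unless $\textsf{co-NP}\subseteq\textsf{NP/poly}$, \textsc{CNF-Sat} has no
compression of size polynomial in the number of variables~\cite{FS}. We combine
this with the standard encoding of \textsc{CNF-Sat} as \textsc{Set Splitting}.

\begin{theorem}\label{th:cliquehard}
\Hid{Clique} and \Hid{Cluster} are \NP-complete, and have no polynomial kernel
for the parameter $k$ unless $\textsf{co-NP}\subseteq\textsf{NP/poly}$. This
holds even for connected graphs.
\end{theorem}

\begin{proof}
Take a formula with $r\ge1$ variables. Let $X$ consist of the $2r$ literals and
a new element $z$, and put $k=|X|-2=2r-1$. Let $\mathcal E$ contain
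$\{x,\bar x\}$ for each variable $x$ and $C\cup\{z\}$ for each clause $C$. The
formula is satisfiable if and only if there are disjoint sets $A,B\subseteq X$
that each meet every member of $\mathcal E$. For one direction, take the true
literals and their complement in $X$. For the other, say $z\notin A$. Then $A$
contains exactly one literal of each variable and meets every clause.

Let $Y$ consist of $2k+1$ copies of each $e\in\mathcal E$. Form $G$ by making
$X$ and $Y$ cliques and joining each copy of $e$ to the elements of $e$. As $G$
is connected, the two problems agree on it. If $A$ and $B$ exist, identifying
each of $A$ and $X\setminus A$ to a vertex gives a complete graph at cost $k$.
Conversely, a solution has at least $|Y|+2$ bags, so two bags $A,B$ lie inside
$X$. Every $e\in\mathcal E$ has an untouched copy, which is adjacent to both
bags. So both meet $e$.
\end{proof}

\subsection{FPT Algorithms and Kernelization}

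\begin{theorem}\label{th:clique}
\Hid{Clique} can be solved in $k^{O(k)}n^{O(1)}$ time.
\end{theorem}

\begin{proof}
Take a maximal family of disjoint non-adjacent pairs of vertices, and let $S$ be
its union. A solution touches a vertex of each pair, so we reject if $|S|>4k$.
The set $K=V(G)\setminus S$ is a clique. Guess the family $\mathcal B$ of those
bags of a solution that lie inside $S$. There are $k^{O(k)}$ choices. Let $Z$
be the set of vertices of $K$ that have a neighbor in every member of
$\mathcal B$. All vertices of $K\setminus Z$ must be touched, so we discard the
guess if there are more than $2k$ of them.

Every bag belongs to $\mathcal B$ or meets $K$. Hence any vertex of $Z$ makes
its bag adjacent to all other bags. It follows that permuting the vertices of
$Z$ turns the solution into another solution, as the bags avoiding $Z$ do not
change. We may therefore assume that the touched vertices of $Z$ lie in a fixed
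set $Z_0\subseteq Z$ of size $\min\{2k,|Z|\}$. Now all touched vertices lie in
$S\cup(K\setminus Z)\cup Z_0$. This set has at most $8k$ elements, and we try
all its partitions.
\end{proof}

\begin{corollary}
\Hid{Cluster} can be solved in $k^{O(k)}n^{O(1)}$ time.
\end{corollary}

\begin{proof}
A solution groups the components of $G$ by the cluster they are sent to. So the
optimal cost is the minimum, over all groupings, of the sum of $\kappa$ over the
groups. By Lemma~\ref{lem:psi}(a), moving a complete component into a group of
its own does not increase this sum. We may therefore delete the complete
components. Every other component needs a touched vertex, so we reject if more
than $2k$ remain. Try all $k^{O(k)}$ groupings, using Theorem~\ref{th:clique} to
compute $\kappa$ for each group or to find that it exceeds $k$.
\end{proof}

For the parameter $p$, one lemma provides all three kernels.

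\begin{lemma}\label{lem:mark}
Given $G$, a vertex cover $S$ and an integer $p$, one can compute in polynomial
time a graph $G'$ with at most $(p^2+1)|S|+p$ vertices such that
$G\succeq H\iff G'\succeq H$ for every cluster graph $H$ on $p$ vertices.
\end{lemma}

\begin{proof}
If there are more than $p$ isolated vertices, then two of them must share a bag,
and by symmetry we may identify any two. So assume there are at most $p$. Mark
them, mark $S$, and mark $p^2$ neighbors of each vertex of $S$ (all of them if
there are fewer). Obtain $G'$ by identifying each unmarked vertex $v$ with a
neighbor $s(v)\in S$. As $G\succeq G'$, one implication is clear.

Let $f$ be a compaction from $G$ to $H$. For each edge of $H$, select one edge of
$G$ that maps onto it. Call a vertex \emph{free} if it is on no selected edge.
Fewer than $p^2$ vertices are not free. Since the components of $H$ are
complete, $f$ remains a compaction if we move the image of a free vertex within
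its component of $H$.

Suppose a selected edge $uv$ has an unmarked end $v$. Then $u\in S$, and $u$ has
$p^2$ marked neighbors, one of which, $w$, is free. Remap $w$ to $f(v)$ and
select $uw$ in place of $uv$. This lowers the number of selected edges with an
unmarked end, so eventually all unmarked vertices are free. Remap each unmarked
$v$ to $f(s(v))$. Now $f$ induces a compaction from $G'$ to $H$.
\end{proof}

\begin{theorem}
\Hid{Clique} and \Hid{Cluster} have kernels with $O(p^4)$ vertices. \id{} to a
cluster graph $H$ on $p$ vertices has a kernel with $O(p^6)$ vertices. All three
problems can be solved in $p^{O(p^2)}n^{O(1)}$ time.
\end{theorem}

\begin{proof}
For the first two problems, take a maximal matching. If it has at least
$\binom p2$ edges, accept by Lemma~\ref{lem:psi}(b). Otherwise its ends form a
vertex cover of size less than $p^2$. Apply Lemma~\ref{lem:mark} and return
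$(G',|V(G')|-p)$.

For a given $H$, take a maximal matching in each component $C$ of $G$, and
replace $C$ by $K_p$ if the matching has at least $\binom p2$ edges. This is
safe because $C\succeq K_p$, while $K_p$ can be mapped onto the whole component
of $H$ that receives $C$. Now we know a vertex cover of size less than $p^2$ in
every component. If at least $p^2$ components contain an edge, accept by
Observation~\ref{obs}(b), since $H$ is a union of at most $p^2$ copies of $K_1$
and $K_2$. Otherwise apply Lemma~\ref{lem:mark} with $|S|<p^4$.

To solve a kernelized instance, guess $H$ if it is not given, and guess a
preimage for each vertex and each edge of $H$. There are $p^{O(p^2)}$ guesses.
A guess extends to a compaction exactly when no vertex gets two images and no
component of $G$ is sent into two components of $H$.
\end{proof}

\section{Identification to Split, Interval and Chordal Graphs}\label{s:chordal}

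\subsection{Algorithmic Lower Bounds}

\begin{theorem}\label{th:chordalhard}
For split, interval and chordal graphs, \Hid{$\Hcal$} is \NP-complete, and has
no polynomial kernel for the parameter $k$ unless
$\textsf{co-NP}\subseteq\textsf{NP/poly}$.
\end{theorem}

\begin{proof}
We reduce from \Hid{Clique} without changing $k$. Obtain $G'$ from $G$ by adding
an independent set of $2k+2$ vertices, each adjacent to all of $V(G)$. If
$\kappa(G)\le k$, the same identifications turn $G'$ into the join of a clique
and an independent set. This graph lies in all three classes.

Conversely, suppose $G'$ is identified to a chordal graph at cost at most $k$.
Two of the new vertices are untouched, and every bag meeting $V(G)$ is adjacent
to both. As there is no induced $4$-cycle, these bags are pairwise adjacent.
Their union $U$ contains $V(G)$ and satisfies $\kappa(G'[U])\le k$. So
$\kappa(G)\le k$ by Lemma~\ref{lem:psi}(a).
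\end{proof}

\begin{theorem}\label{th:para}
\id{} is \NP-complete for targets that are split and interval and have two
simplicial vertices.
\end{theorem}

\begin{proof}
Obtain $G^+$ from $G$ by adding non-adjacent vertices $a,b$, both adjacent to
all of $V(G)$, and a pendant neighbor $a'$ of $a$. The graph $K_p^+$ is split
and interval, and its simplicial vertices are $a'$ and $b$. By
Theorem~\ref{th:cliquehard}, it suffices to show that
$G\succeq K_p\iff G^+\succeq K_p^+$ for $p\ge2$. The forward implication is
clear.

Let $f$ be a compaction from $G^+$ to $K_p^+$. In both graphs, $\{a',b\}$ is the
only pair at distance at least three. So the bags of $a'$ and $b$ are $\{a'\}$
and $\{b\}$ in some order. The bag of $b$ is adjacent to $p\ge2$ bags, so it is
$\{b\}$. Then $f(a)=a$, because $a$ is the only neighbor of $a'$. All vertices
of $G$ are neighbors of $b$, so they map into $K_p$. Thus
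$f^{-1}(V(K_p))=V(G)$, and $G\succeq K_p$.
\end{proof}

\subsection{FPT Algorithm for Split Graphs}

\begin{theorem}
\Hid{Split} can be solved in $k^{O(k)}n^{O(1)}$ time.
\end{theorem}

\begin{proof}
We claim that $(G,k)$ is a yes-instance if and only if $\kappa(G-I)\le k$ for
some maximal independent set $I$. Identifying $G-I$ to a clique certainly gives
a split graph. Conversely, given a solution, form $I_0$ by choosing one vertex
from each bag on the independent side. The set $I_0$ is independent, and the
bags on the clique side are pairwise adjacent in $G-I_0$. So
$n-k\le|I_0|+\psi(G-I_0)$, that is, $\kappa(G-I_0)\le k$. By
Lemma~\ref{lem:psi}(a), any maximal independent set containing $I_0$ will do.

It remains to list the maximal independent sets. Split graphs are the graphs
with no induced $2K_2$, $C_4$ or $C_5$~\cite{FH}. Take a maximal family of
disjoint induced copies of these graphs, and let $S$ be its vertex set. Each
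copy needs a touched vertex, so we reject if $|S|>10k$. Partition $G-S$ into a
clique $K$ and an independent set $J$, for instance by \textsc{2-Sat}. A maximal
independent set $I$ is determined by $I\setminus J$, since $I\cap J$ consists of
the vertices of $J$ with no neighbor in $I\setminus J$. As $|I\cap K|\le1$,
there are at most $2^{10k}(n+1)$ candidates. Apply Theorem~\ref{th:clique} to
$G-I$ for each independent candidate $I$.
\end{proof}

\subsection{Kernelization for the Dual Parameter}

\begin{theorem}
For split, interval and chordal graphs, every instance of \Hid{$\Hcal$} with
$n\ge p^2-3$ is a yes-instance. Hence the problem has a kernel with at most
$p^2$ vertices and can be solved in $p^{O(p^2)}n^{O(1)}$ time.
\end{theorem}

\begin{proof}
Edgeless graphs lie in $\Hcal$, so take a non-empty maximal matching. If it has
at least $\binom p2$ edges, then $G\succeq K_p$. Otherwise it has at most
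$p^2-p-2$ ends, and at least $p-1$ other vertices remain. Identifying all the
ends leaves a star together with isolated vertices. This is a member of $\Hcal$
with at least $p$ vertices.
\end{proof}

\section{Future Work}\label{s:future}

Our arguments do not address the two cases left open in~\cite{GMP}, namely
whether \Hid{$\Hcal$} is \FPT{} in $k$ for interval graphs and for chordal
graphs. We also have not tried to optimize kernel sizes. It would be interesting
to know whether the quadratic kernel of~\cite{CKMXZ} for complete graphs extends
to \id{} to a given cluster graph.

\end{document}
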